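\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}^{n+1}}
\newcommand{\eps}{\epsilon}
\newcommand{\bX}{\partial\overline{X}}
\newcommand{\til}{\widetilde}

\begin{document}
\title[A short proof of equidistribution for Eisenstein series]{A short proof of equidistribution for Eisenstein series on convex co-compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou and Naud determined the high energy limits of Eisenstein series on convex co-compact quotients $\Gamma\backslash\hh$ whose limit set has dimension $\delta<n/2$. We give a short proof of their theorem, in space and in phase space, with the same remainders. It rests on an exact formula for the Laplacian of a product of two plane waves, and uses neither an orbit counting theorem nor semi-classical calculus. For $\delta>0$, a few more lines improve the remainder $t^{2\delta-n}$ to $t^{\delta-n+\eps}$.
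\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold with ergodic geodesic flow, almost all eigenfunctions of the Laplacian equidistribute at high energy \cite{Sch,Ze87,CdV}. On a non-compact hyperbolic manifold one can ask the same question about Eisenstein series. For surfaces of finite area it was studied by Zelditch \cite{Ze91}, and for the modular surface by Luo--Sarnak \cite{LS} and Jakobson \cite{Ja}. This note concerns the answer found by Guillarmou and Naud \cite{GN} in infinite volume.

Let $\Gamma$ be a torsion-free convex co-compact group of orientation preserving isometries of $\hh$, with limit set $\Lambda\subset S^n$, and put $\Omega=S^n\setminus\Lambda$. The action on $\Omega$ is free and properly discontinuous, and $X=\Gamma\backslash\hh$ is compactified by adding $\bX=\Gamma\backslash\Omega$. Let $\delta$ be the Hausdorff dimension of $\Lambda$, and let $o$ be the center of the ball model. By Patterson and Sullivan \cite{Pa,Su},
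\begin{equation}\label{poincare}
Z(\alpha):=\sum_{\gamma\in\Gamma}N(\gamma)^{-\alpha}<\infty\quad\text{for }\alpha>\delta,
\qquad\text{where } N(\gamma):=e^{d(o,\gamma o)}.
\end{equation}
Fix a boundary defining function $x$ on $\overline X$. Its lift to the ball satisfies $x(w)\sim\lambda(\omega)(1-|w|)$ as $w\to\omega\in\Omega$, with $\lambda$ smooth and positive. If $\omega$ is a lift of $\xi\in\bX$, the Eisenstein series attached to $\xi$ is\footnote{Changing the normalization multiplies $E_X$ by $c(\xi)^s$ with $c(\xi)>0$, and multiplies both sides in Theorems \ref{space} and \ref{phase} by $c(\xi)^n$. The series displayed in the introduction of \cite{GN} corresponds to $\lambda(\omega)=4$.}
\begin{equation}\label{defE}
E_X(s;w,\xi)=\lambda(\omega)^{-s}\sum_{\gamma\in\Gamma}\Big(\frac{1-|\gamma w|^2}{|\gamma w-\omega|^2}\Big)^s,\qquad \mathrm{Re}(s)>\delta .
\end{equation}
We assume throughout that $\delta<n/2$. The statement in configuration space is as follows.

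\begin{theorem}[Guillarmou--Naud]\label{space}
For $a\in C_0^\infty(X)$ and $t\geq1$, uniformly in $\xi\in\bX$,
\[
\int_X a(m)\,|E_X(\tfrac n2+it;m,\xi)|^2\,dv(m)=\int_X a(m)E_X(n;m,\xi)\,dv(m)+\mc O(t^{2\delta-n}).
\]
\end{theorem}

For the statement in phase space, let $\mc L^\Gamma_\xi\subset S^*X$ be the closure of the set of unit covectors whose geodesic tends to $\xi$. Let $\Psi^0_c$ denote the classical pseudo-differential operators of order $0$ with compactly supported kernel.

\begin{theorem}[Guillarmou--Naud]\label{phase}
For each $\xi\in\bX$ there is a measure $\mu_\xi$ on $S^*X$, invariant under the geodesic flow and with support $\mc L^\Gamma_\xi$, such that the following holds. If $A\in\Psi^0_c(X)$ has principal symbol $a$, then for $t\geq 1$, uniformly in $\xi$,
\[
\big\langle AE_X(\tfrac n2+it;\cdot,\xi),E_X(\tfrac n2+it;\cdot,\xi)\big\rangle_{L^2(X)}
=\int_{S^*X}a\,d\mu_\xi+\mc O(t^{-\min(1,n-2\delta)}).
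\]
\end{theorem}

The measure $\mu_\xi$ is given explicitly by \eqref{mu}. Its integral over $\xi$ is the Liouville measure, which yields the averaged statements of \cite{GN} (Corollary \ref{average}). That paper also proves a Gutzwiller type expansion by an unrelated method, and we do not revisit it.

There are several later results. Dyatlov and Guillarmou \cite{DG} removed the restriction on $\delta$, at the cost of averaging in $\xi$ and $t$. Ingremeau \cite{In1,In2} treated variable curvature under a pressure condition, by propagating Lagrangian states for long times. Jakobson and Naud \cite{JN} adapted the method of \cite{GN} to restrictions to geodesics, without a rate.

Like Guillarmou and Naud, we expand $|E_X|^2$ as a double series whose diagonal is the main term, and we integrate by parts off the diagonal. Each of the three technical steps of their proof is then replaced by a shorter one.
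\begin{enumerate}
\item In \cite{GN} one divides by the gradient of a phase that degenerates along the group, and estimates all derivatives of the resulting vector fields. We use the exact identity \eqref{key}. The small divisor in it is a \emph{constant}, so there is nothing singular to differentiate.
\item In \cite{GN} the double series is cut into four pieces at distance $\log t$, and summed using Patterson's orbit counting theorem and a separation bound from isometric spheres. We keep the factor $N(\gamma^{-1}\gamma')$ that this bound discards. For $\delta>0$, the elementary inequality \eqref{three} then reduces the whole sum to \eqref{poincare}. For $\delta=0$ only geometric series occur.
\item In \cite{GN} the operator $A$ is localized in energy, converted to a semi-classical operator and applied to Lagrangian distributions. We use horospherical coordinates, where a plane wave is an ordinary exponential and the action of $A$ on it is the definition of the symbol.
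\end{enumerate}
Identities like \eqref{key} are known in the physics literature, where they relate integrals of products of Poisson kernels \cite[Appendix A]{DFMMR}. Reading a symbol from the action on hyperbolic plane waves is the idea behind Zelditch's calculus \cite{Ze86}.

Section 2 sets up the notation and the limit measures, and Section 3 proves the two theorems. Section 4, which is not needed for them, sharpens the remainder.

\section{Generalities}

\subsection{Plane waves on $\hh$}
Equip $\rr^{n+2}$ with the form $[u,v]=u_0v_0-u_1v_1-\dots-u_{n+1}v_{n+1}$. The map $w\mapsto m=(1+|w|^2,2w)/(1-|w|^2)$ identifies the ball with the hyperboloid $\{[m,m]=1,\ m_0>0\}$. The metric $g$ becomes $-[\cdot,\cdot]$ on $T_m\hh=m^\perp$, isometries become linear maps preserving the form, and $[m,m']=\cosh d(m,m')$.

For $\omega\in S^n$ put $\hat\omega=(1,\omega)$, so that $[m,\hat\omega]^{-1}=(1-|w|^2)/|w-\omega|^2$. By a \emph{null vector} we mean a vector $p=\|p\|\,\hat\omega$ with $\|p\|:=[o,p]>0$. Set
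\[
\phi_\omega(m)=-\log[m,\hat\omega],\qquad e_p(m)=[m,p]^{-s}=\|p\|^{-s}e^{s\phi_\omega(m)},\qquad s=\tfrac n2+it .
\]
The gradient $\nabla\phi_\omega(m)=p/[m,p]-m$ is the unit vector at $m$ pointing to $\omega$. For a second null vector $q=\|q\|\,\hat\eta$, multiplying out gives
\begin{equation}\label{angle}
g(\nabla\phi_\omega,\nabla\phi_\eta)=1-\frac{[p,q]}{[m,p][m,q]},\qquad [p,q]=\tfrac12\|p\|\,\|q\|\,|\omega-\eta|^2 .
\end{equation}

In the half-space model with $\omega$ at infinity and $o$ at height $1$, the height is $e^{\phi_\omega}$. This gives global \emph{horospherical coordinates} $z=(z_0,z')\in\rr\times\rr^n$ with
\begin{equation}\label{horo}
z_0=\phi_\omega,\qquad g=dz_0^2+e^{-2z_0}|dz'|^2,\qquad dv=e^{-nz_0}dz .
\end{equation}
We choose these charts so that each is obtained from a fixed one by a rotation about $o$. By \eqref{horo}, the non-negative Laplacian satisfies $\Delta e_p=s(n-s)e_p=|s|^2e_p$.

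\subsection{Eisenstein series on $X$}
For $\omega\in\Omega$ let
\[
p(\omega)=\lim_{m\to\omega}x(m)\,m=\lambda(\omega)\hat\omega .
\]
Since the lift of $x$ is $\Gamma$-invariant, $p(\gamma\omega)=\gamma p(\omega)$. Fix a compact set $K\subset\Omega$ that projects onto $\bX$. Given $\xi$, choose a lift $\omega\in K$ and write $p=p(\omega)$. Then \eqref{defE} reads
\begin{equation}\label{series}
E_X(s;m,\xi)=\sum_{\gamma\in\Gamma}[m,\gamma p]^{-s}.
\end{equation}

\begin{lemma}\label{orbit}
Uniformly in $\xi$ and in $\gamma,\gamma'\in\Gamma$,
\[
\|\gamma p\|\asymp N(\gamma),\qquad\text{and}\qquad [\gamma p,\gamma'p]\asymp N(\gamma^{-1}\gamma')\quad\text{if }\gamma\neq\gamma'.
\]
\end{lemma}

\begin{proof}
Write $\gamma^{-1}o=\cosh d(o,\gamma o)\,(1,u_\gamma)$, where $|u_\gamma|<1$. Then
\[
\|\gamma p\|=[\gamma^{-1}o,p]=\lambda(\omega)\cosh d(o,\gamma o)\,(1-u_\gamma\cdot\omega).
\]
The $u_\gamma$ accumulate only on $\Lambda$, which is disjoint from $K$, so $1-u_\gamma\cdot\omega\asymp1$. For the second estimate we may assume $\gamma=\mathrm{Id}$, by invariance of the form. As the action on $\Omega$ is free and properly discontinuous, $|\omega-\gamma'\omega|\asymp1$ for $\omega\in K$ and $\gamma'\ne\mathrm{Id}$. Hence $[p,\gamma'p]\asymp\|\gamma'p\|$ by \eqref{angle}.
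\end{proof}

On a compact set of points $m$ we have $[m,q]\asymp\|q\|$ for all null vectors $q$. So \eqref{series} converges absolutely and locally uniformly for $\mathrm{Re}(s)>\delta$.

Eisenstein series can also be defined from the resolvent, with the same result. Indeed, for $\mathrm{Re}(s)\geq n/2$ the resolvent kernel is $R_X(s;m,m')=\sum_\gamma R_0(s;\gamma m,m')$, where the free kernel satisfies $R_0(s;m,m')\sim c(s)[m,m']^{-s}$ at large distance. As $m'\to\omega$, the quantity $x(m')[\gamma m,m']$ tends to $[\gamma m,p]$, and it stays above a constant times $N(\gamma)$ by the argument just given. By dominated convergence, $c(s)^{-1}x(m')^{-s}R_X(s;m,m')$ tends to \eqref{series}.

\subsection{The limit measures and the Liouville measure}\label{measures}
For a null vector $q=\|q\|\,\hat\eta$, let $\nu_q$ be the measure on the graph $\mc L_\eta\subset S^*\hh$ of $d\phi_\eta$ whose projection to $\hh$ is $[m,q]^{-n}dv$. In horospherical coordinates, $\nu_q=\|q\|^{-n}dz$ and the geodesic flow on $\mc L_\eta$ is translation in $z_0$. Thus $\nu_q$ is flow invariant.

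The sum $\sum_\gamma\nu_{\gamma p}$ is $\Gamma$-invariant, and it is locally finite because \eqref{series} converges at $s=n$. It therefore descends to a flow invariant measure $\mu_\xi$ on $S^*X$ with support $\mc L_\xi^\Gamma$. Explicitly, if the $\Gamma$-translates of $\til a\in C_0^\infty(S^*\hh)$ add up to the lift of $a$, then
\begin{equation}\label{mu}
\int_{S^*X}a\,d\mu_\xi=\sum_{\gamma\in\Gamma}\int_{\hh}\til a(m,d\phi_{\gamma\omega}(m))\,[m,\gamma p]^{-n}\,dv(m).
\end{equation}

Let $\mu$ be the Liouville measure, that is, $dv$ times the round measure on the fibers. Let $dv_{\bX}$ be the volume measure induced by $x^2g$ on $\bX$. Then
\begin{equation}\label{liouville}
\int_{\bX}\mu_\xi\,dv_{\bX}(\xi)=\mu .
\end{equation}
To see this, note that $dv_{\bX}$ lifts to $\lambda(\omega)^nd\omega$ and that $\Lambda$ has measure zero. The left side thus lifts to $\int_\Omega\nu_{p(\omega)}\lambda(\omega)^nd\omega=\int_{S^n}\nu_{\hat\omega}\,d\omega$. By \eqref{angle},
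\[
|\nabla\phi_\omega(m)-\nabla\phi_\eta(m)|_g^2=\frac{|\omega-\eta|^2}{[m,\hat\omega][m,\hat\eta]},
\]
so the map $\omega\mapsto d\phi_\omega(m)$ carries $[m,\hat\omega]^{-n}d\omega$ to the round measure of $S^*_m\hh$, as required.

\section{Proof of equidistribution}

\subsection{Equidistribution on $X$}
A subset of $C_0^\infty(\hh)$ is \emph{bounded} if its elements are supported in a common compact set and their derivatives of each order are uniformly bounded. Both theorems follow from the next lemma.

\begin{lemma}\label{offdiag}
Let $\mc B\subset C_0^\infty(\hh)$ be bounded. There is $C>0$ such that for all $t\geq1$, all $\xi\in\bX$ and every choice of functions $b_\gamma\in\mc B$,
\[
\sum_{\gamma\neq\gamma'}|I_{\gamma,\gamma'}|\leq Ct^{2\delta-n},\qquad\text{where }
I_{\gamma,\gamma'}:=\int_{\hh}b_\gamma\,e_{\gamma p}\,\overline{e_{\gamma'p}}\,dv .
\]
\end{lemma}

\begin{proof}
Let $q=\|q\|\,\hat\eta$ and $q'=\|q'\|\,\hat\eta'$ be null vectors with $\eta\ne\eta'$. Both $e_q$ and $\overline{e_{q'}}$ have eigenvalue $|s|^2$, so the Leibniz rule and \eqref{angle} give
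\begin{equation}\label{key}
\Delta(e_q\overline{e_{q'}})=2|s|^2\big(1-g(\nabla\phi_\eta,\nabla\phi_{\eta'})\big)\,e_q\overline{e_{q'}}
=\frac{2|s|^2\,[q,q']}{[m,q][m,q']}\,e_q\overline{e_{q'}} .
\end{equation}
Put $Lb=\Delta\big([m,\hat\eta][m,\hat\eta']\,b\big)$. Applying Green's formula $k$ times, we obtain
\[
\int b\,e_q\overline{e_{q'}}\,dv=\Big(\frac{\|q\|\,\|q'\|}{2|s|^2[q,q']}\Big)^k\int (L^kb)\,e_q\overline{e_{q'}}\,dv .
\]
The coefficients of $L$ are smooth in $m$, polynomial in $(\eta,\eta')\in S^n\times S^n$, and independent of $t$. The last integral is therefore $\mc O\big((\|q\|\,\|q'\|)^{-n/2}\big)$, uniformly for $b\in\mc B$.

Take $q=\gamma p$ and $q'=\gamma'p$, and abbreviate $N=N(\gamma)$, $N'=N(\gamma')$, $N''=N(\gamma^{-1}\gamma')$. By Lemma \ref{orbit},
\begin{equation}\label{pair}
|I_{\gamma,\gamma'}|\leq C_\beta\,(NN')^{-n/2}\Big(\frac{NN'}{t^2N''}\Big)^{\beta}
\end{equation}
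for every integer $\beta\geq0$. It then holds for every real $\beta\geq0$, because $\min(1,r^k)\leq r^\beta$ for $r>0$ and $0\le\beta\le k$. The right side is symmetric in $\gamma,\gamma'$, so it is enough to sum our bounds over the pairs with $N\leq N'$.

Suppose that $\delta>0$. Take $\beta=n/2-\delta$ and $0<\eps<\min(\delta,\beta)$. The right side of \eqref{pair} is $C_\beta t^{2\delta-n}$ times
\begin{equation}\label{three}
\frac{1}{N^{\delta}(N')^{\delta}(N'')^{\beta}}
\leq\frac{1}{N^{\delta+\eps}(N')^{\delta-\eps}(N'')^{\beta}}
\leq\frac1{N^{\delta+\eps}}\Big(\frac1{(N')^{n/2-\eps}}+\frac1{(N'')^{n/2-\eps}}\Big).
\end{equation}
The first inequality uses $N\le N'$, and the second replaces $N'$ and $N''$ by the smaller of the two. For fixed $\gamma$, the map $\gamma'\mapsto\gamma^{-1}\gamma'$ is a bijection of $\Gamma$. So the sum of \eqref{three} is at most $2Z(\delta+\eps)Z(n/2-\eps)$, which is finite by \eqref{poincare}.

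Suppose that $\delta=0$. A non-elementary group has $\delta>0$, so either $\Gamma$ is trivial and there is nothing to prove, or $\Gamma=\langle\gamma_0\rangle$ with $N(\gamma_0^j)\asymp e^{\ell|j|}$ for some $\ell>0$. The triangle inequality gives $N'\leq NN''$. Hence \eqref{pair}, with $\beta=0$ and with $\beta=(n+1)/2$, gives the bound $C(NN')^{-n/2}\min(1,N/t)^{n+1}$. Summing the geometric series over $\gamma'$ with $N'\geq N$ leaves
\[
Ct^{-n}\min\big((t/N)^n,\,N/t\big).
\]
The sum of this over $\gamma$ is $\mc O(t^{-n})$, again by geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
Using a partition of unity, choose $\til a\in C_0^\infty(\hh)$ whose $\Gamma$-translates add up to the lift of $a$. By \eqref{series},
\[
\int_X a\,|E_X(\tfrac n2+it;\cdot,\xi)|^2\,dv=\sum_{\gamma,\gamma'}\int_{\hh}\til a\,e_{\gamma p}\,\overline{e_{\gamma'p}}\,dv .
\]
Since $|e_{\gamma p}(m)|^2=[m,\gamma p]^{-n}$, the diagonal terms add up to $\int_XaE_X(n;\cdot,\xi)\,dv$. Lemma \ref{offdiag} with $\mc B=\{\til a\}$ bounds the rest.
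\end{proof}

\subsection{Equidistribution in phase space}
We use two basic facts about pseudo-differential operators (see \cite[\S18.1]{Ho}, in particular Theorem 18.1.17 and its proof). First, an operator $B\in\Psi^0_c(\rr^{n+1})$ is bounded on $L^2$, and its full symbol $c(z,\zeta)=e^{-iz\cdot\zeta}B(e^{iz\cdot\zeta})$ satisfies
\begin{equation}\label{symbol}
|\partial_z^\alpha c(z,\zeta)|\leq C_\alpha,\qquad |c(z,\zeta)-c_0(z,\zeta)|\leq C|\zeta|^{-1}\quad(|\zeta|\geq1),
\end{equation}
where $c_0$ is the principal symbol, homogeneous of degree $0$. Second, the class $\Psi_c^0$ and the principal symbol, viewed on the cotangent bundle, are preserved by changes of variables and by conjugation with a smooth positive function. The symbol estimates are uniform when the change of variables runs through a compact smooth family.

\begin{lemma}\label{action}
Let $B\in\Psi^0_c(\hh)$ have principal symbol $\til a$. For every null vector $q=\|q\|\,\hat\eta$ we have $Be_q=b_{\eta,t}\,e_q$, where $\{b_{\eta,t}:\eta\in S^n,\ t\geq1\}$ is bounded in $C_0^\infty(\hh)$ and, uniformly in $m$ and $\eta$,
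\[
b_{\eta,t}(m)=\til a(m,d\phi_\eta(m))+\mc O(t^{-1}).
\]
\end{lemma}

\begin{proof}
In the horospherical coordinates of $\eta$, the function $e_q$ is a constant multiple of $e^{nz_0/2}e^{itz_0}$. Hence $b_{\eta,t}$ is the full symbol of $e^{-nz_0/2}Be^{nz_0/2}$ at $\zeta=(t,0,\dots,0)$, which is the covector $t\,d\phi_\eta$. The required estimates are then \eqref{symbol}. They are uniform in $\eta$ because the charts differ by elements of the compact group $\mathrm{SO}(n+1)$. The supports lie in a fixed compact set because the kernel of $B$ is compactly supported.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
The invariance and the support of $\mu_\xi$ were established in \S\ref{measures}.

We first lift $A$. Write it as a finite sum $\sum_{i,j}\chi_iA\chi_j$, using a partition of unity so fine that any two supports which meet lie in a common evenly covered ball. If the supports of $\chi_i$ and $\chi_j$ meet, transplant $\chi_iA\chi_j$ to one lift of that ball. Otherwise its kernel is smooth, and we transplant it using any lifts of the two supports. The sum of these operators is some $B\in\Psi_c^0(\hh)$. It satisfies $\langle Af,f\rangle=\langle B\til f,\til f\rangle$ for every $f\in C^\infty(X)$ with lift $\til f$, and the $\Gamma$-translates of its principal symbol $\til a$ add up to the lift of $a$.

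As \eqref{series} converges absolutely in $L^2_{\rm loc}$, we may apply $B$ term by term. Lemma \ref{action} gives
\[
\big\langle AE_X(\tfrac n2+it;\cdot,\xi),E_X(\tfrac n2+it;\cdot,\xi)\big\rangle
=\sum_{\gamma,\gamma'}\int_{\hh}b_{\gamma\omega,t}\,e_{\gamma p}\,\overline{e_{\gamma'p}}\,dv .
\]
By the same lemma and \eqref{mu}, the diagonal terms add up to $\int a\,d\mu_\xi+\mc O(t^{-1}Z(n))$. By Lemma \ref{offdiag}, the other terms contribute $\mc O(t^{2\delta-n})$.
\end{proof}

\begin{cor}\label{average}
With $a$ as in Theorem \ref{space},
\[
\int_{\bX}\int_Xa\,|E_X(\tfrac n2+it;\cdot,\xi)|^2\,dv\,dv_{\bX}(\xi)=\mathrm{vol}(S^n)\int_Xa\,dv+\mc O(t^{2\delta-n}).
\]
With $A$ and $a$ as in Theorem \ref{phase},
\[
\int_{\bX}\big\langle AE_X(\tfrac n2+it;\cdot,\xi),E_X(\tfrac n2+it;\cdot,\xi)\big\rangle\,dv_{\bX}(\xi)=\int_{S^*X}a\,d\mu+\mc O(t^{-\min(1,n-2\delta)}).
\]
\end{cor}

\begin{proof}
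Integrate the two theorems over $\xi$ and apply \eqref{liouville}. For the first formula, note that $\mu_\xi$ projects to $E_X(n;\cdot,\xi)\,dv$ and $\mu$ projects to $\mathrm{vol}(S^n)\,dv$.
\end{proof}

\section{A sharper remainder}

A little hyperbolic geometry extracts more from \eqref{pair}.

\begin{prop}
For every $\sigma>\delta$, the sum in Lemma \ref{offdiag} is $\mc O(t^{\sigma-n})$. Consequently $2\delta$ may be replaced by $\sigma$ in Theorems \ref{space} and \ref{phase} and in Corollary \ref{average}.
\end{prop}

\begin{proof}
We may assume $\sigma<n$. Put $h=\gamma^{-1}\gamma'$ and $m=\gamma^{-1}o$, and let $S_h$ be the geodesic segment from $o$ to $ho$. Since hyperbolic triangles are uniformly thin,
\[
\log(NN'/N'')=d(m,o)+d(m,ho)-d(o,ho)\geq2d(m,S_h)-C .
\]
Thus \eqref{pair} with $\beta=(n-\sigma)/2$ gives
\[
|I_{\gamma,\gamma h}|\leq Ct^{\sigma-n}N(h)^{-n/2}e^{-\sigma d(m,S_h)} .
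\]
By convex co-compactness, $S_h$ stays within a fixed distance of $\Gamma o$. It is therefore covered by $\mc O(1+\log N(h))$ balls of fixed radius with centers $m_j\in\Gamma o$, and $e^{-\sigma d(m,S_h)}\leq C\sum_je^{-\sigma d(m,m_j)}$. For each $j$, the sum of $e^{-\sigma d(m,m_j)}$ over $m\in\Gamma o$ equals $Z(\sigma)$. Hence
\[
\sum_{\gamma\ne\gamma'}|I_{\gamma,\gamma'}|\leq Ct^{\sigma-n}Z(\sigma)\sum_{h\in\Gamma}(1+\log N(h))\,N(h)^{-n/2},
\]
and the last series converges because $\delta<n/2$.
\end{proof}

In particular, the remainder in Theorem \ref{phase} is $\mc O(t^{-1})$ whenever $n\geq2$. The rate $t^{-1}+t^{\delta-n+\eps}$ appears in \cite{DG}, without restriction on $\delta$, after integration in $\xi$ and averaging in $t$. When $\delta<n/2$, the proposition gives it for each $\xi$ and each $t$.

\end{document}
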